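\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}

\title{Optimal bounds on energy spectra for the\\ Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Leray weak solution of the Navier--Stokes equations on $\RR^3$ or $\TT^3$, let $E(\kappa,t)$ be the density of energy on the sphere, or the shell, of wavenumber $\kappa$. Biryuk and Craig proved for suitable data that $E(\kappa,t)$ is bounded and that its time integral is $O(\kappa^{-2})$. We show that for any initial datum of $L^2$ norm $R$, the spectrum of the nonlinear part of an unforced solution satisfies
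\[
 \sup_{t>0}E(\kappa,t)+\nu\kappa^2\int_0^\infty E(\kappa,t)\,dt
 \le C\min\Bigl\{\frac{R^4}{\nu^2},\frac{R^3}{\nu\kappa^{1/2}}\Bigr\}.
\]
The time integral thus decays like $\kappa^{-5/2}$, and we prove that this rate is optimal. On $\RR^3$ we determine the largest possible spectrum, up to absolute constants, for all values of the energy, the viscosity, the wavenumber, the length of the time interval and the thickness of the shell. On $\TT^3$ we do the same at all large integer wavenumbers. We also obtain optimal bounds on long time averages of forced flows.
\end{abstract}

\section{Introduction}

According to Kolmogorov \cite{K41} and Obukhov \cite{O41}, the energy spectrum
\[
 E(\kappa,t)=\int_{|k|=\kappa}|\hat u(k,t)|^2\,dS(k)
\]
of a turbulent flow is close to $C_0\varepsilon^{2/3}\kappa^{-5/3}$ over an inertial range of wavenumbers. This leads to the question of how large $E(\kappa,t)$ can be, at a given wavenumber, for an arbitrary weak solution of the Navier--Stokes equations. The energy inequality does not answer it, since it controls only integrals of $E$ with respect to $\kappa$.

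A.~Biryuk \& W.~Craig \cite{BC} gave bounds which hold at each $\kappa$. They showed that in the absence of a force the conditions $\|u\|_{L^2}\le R$ and $|k||\hat u(k)|\le R_1$ persist in time, provided that $\nu R_1$ exceeds a fixed multiple of $R^2$. From this they deduced
\begin{equation}\label{eq:BC}
 E(\kappa,t)\le 4\pi R_1^2,\qquad
 \frac1T\int_0^TE(\kappa,t)\,dt\le\frac{4\pi R_2^2}{\nu\kappa^2T},
\end{equation}
where $R_1$ and $R_2$ are at least of order $R^2/\nu$. They also treat forced flows. There $R_2=R_2(T)$ is at least proportional to the energy dissipated up to time $T$, so that the second bound degenerates as $T\to\infty$ when the mean dissipation rate is positive.

Other rigorous results concern averages of the spectrum over $\kappa$, or need additional regularity. C.~Doering \& J.~Gibbon \cite{DG} estimate moments of the spectrum of weak solutions. P.~Constantin \cite{C00} describes bounds for its averages over octaves, which in three dimensions are conditional. F.~Otto \& F.~Ramos \cite{OR} bound time averages of the $L^1$ norms of the Littlewood--Paley pieces of periodic weak solutions. F.~Vigneron \cite{V} recovers the classical inertial range from a deterministic definition of turbulence, and proves exponential decay of the spectrum of smooth solutions. For general weak solutions and a single wavenumber, we know of no improvement of the rates in \eqref{eq:BC}.

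In this paper we find the optimal form of these bounds. For every unforced Leray solution with $\|u_0\|_{L^2}\le R$ we prove that
\begin{align}
 E(\kappa,t)&\le 2e^{-2\nu\kappa^2t}E(\kappa,0)
   +C\min\Bigl\{\frac{R^4}{\nu^2},\frac{R^3}{\nu\kappa^{1/2}}\Bigr\},\label{eq:intro1}\\
 \int_0^\infty E(\kappa,t)\,dt&\le\frac{E(\kappa,0)}{\nu\kappa^2}
   +C\min\Bigl\{\frac{R^4}{\nu^3\kappa^2},\frac{R^3}{\nu^2\kappa^{5/2}}\Bigr\}.\label{eq:intro2}
\end{align}
The terms containing $E(\kappa,0)$ are already present for the heat equation. Under the hypotheses of \cite{BC} these inequalities contain \eqref{eq:BC}, up to constants. When $E(\kappa,0)=O(\kappa^{-1/2})$, as it is for Schwartz data, they replace the rates $\kappa^0$ and $\kappa^{-2}$ by $\kappa^{-1/2}$ and $\kappa^{-5/2}$. The gain is the Reynolds number $R\kappa^{1/2}/\nu$ of the scale $1/\kappa$. For a flow with $\sup_t\|u\|_{L^2}\le R$ and mean dissipation rate $\varepsilon_1$, driven by a force at wavenumbers below $\frac9{10}\kappa$, the long time averages satisfy
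\begin{equation}\label{eq:intro3}
 \langle E(\kappa,\cdot)\rangle\le\frac{C\varepsilon_1R}{\nu^2\kappa^{5/2}},\qquad
 \langle E(\kappa,\cdot)^{2/3}\rangle\le\frac{C\varepsilon_1}{\nu^{5/3}\kappa^{7/3}}.
\end{equation}

We then show that these estimates cannot be improved. On $\RR^3$, for all $R$, $\nu$ and $\kappa$, both \eqref{eq:intro1} and \eqref{eq:intro2} are attained up to a constant by solutions from Schwartz data with $E(\kappa,0)=0$. The bounds \eqref{eq:intro3} are attained for all large $\kappa$ by time-periodic flows. For an individual unforced solution the nonlinear contributions are $o(\kappa^{-1/2})$ and $o(\kappa^{-5/2})$, and no better rates hold in general.

Section~\ref{sec:2} gives upper and lower estimates on the Fourier transform of weak solutions. The upper estimates are proved in $L^1$ of physical space, and one of them uses the method of \cite{OR}. In Section~\ref{sec:3} we pass to the energy spectrum, by viewing $E(\kappa,t)^{1/2}$ as the norm of the restriction of a Fourier transform to a sphere. The upper bounds come from an elementary form of the Stein--Tomas theorem \cite{T,S}. For the lower bounds we make the nonlinearity create Knapp's example from restriction theory, out of data whose spectrum has no peaks. That section ends with a consequence for the inertial range. The last section describes what is settled and what is left open.

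\section{Estimates on the Fourier transform}\label{sec:2}

The spatial domain $D$ is $\RR^3$ or $\TT^3=\RR^3/(2\pi\ZZ)^3$. We set $\hat g(k)=(2\pi)^{-3/2}\int_De^{-ik\cdot x}g(x)\,dx$. In the periodic case integrals over wavevectors are sums over $\ZZ^3$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\|\cdot\|=\|\cdot\|_2$. The letters $C,c$ denote positive absolute constants. The Leray projector $\PP$ has symbol $\Pi_k$, the orthogonal projection onto $k^\perp$. The Navier--Stokes equations are
\begin{equation}\label{eq:NS}
 \partial_tu+N[u]=\nu\Delta u+f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
where $N[u]=\PP\nabla\cdot(u\otimes u)$, and where $u_0\in L^2$ and $f\in L^1_{loc}([0,\infty);L^2)$ are divergence free. A \emph{Leray solution} is a weakly continuous curve $u:[0,\infty)\to L^2$, with $\nabla u\in L^2_{loc}([0,\infty);L^2)$, which solves \eqref{eq:NS} in distributions and satisfies
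\begin{equation}\label{eq:energy}
 \tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2ds\le\tfrac12\|u_0\|^2+\int_0^t\!\!\int_Df\cdot u\,dx\,ds,\qquad t>0.
\end{equation}
Such solutions exist for all data \cite{L}. We make no use of uniqueness or of a local energy inequality.

The Fourier transform of the nonlinearity is
\begin{equation}\label{eq:Nhat}
 \hat N[u](k)=i(2\pi)^{-3/2}\,\Pi_k\int\bigl(k\cdot\hat u(\xi)\bigr)\,\hat u(k-\xi)\,d\xi .
\end{equation}
It is continuous in $k$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:Nlip}
 |\hat N[u](k)-\hat N[u'](k)|\le|k|\,(\|u\|+\|u'\|)\,\|u-u'\|.
\end{equation}
Duhamel's formula splits a solution as $u=v+w$, with linear and nonlinear parts
\begin{equation}\label{eq:duhamel}
 v(t)=e^{\nu t\Delta}u_0+\int_0^te^{\nu(t-s)\Delta}f(s)\,ds,\qquad
 \hat w(k,t)=-\int_0^te^{-\nu|k|^2(t-s)}\hat N[u(s)](k)\,ds .
\end{equation}
In particular $\hat w(k,t)$ is defined at every point $(k,t)$, also when $D=\RR^3$.

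\subsection{An estimate in $L^1$ on a band of wavenumbers}

Fix $\kappa>0$ and $0<T\le\infty$. For a field $z$, let $z^\sharp$ be its part with wavenumbers $|k|>\frac9{10}\kappa$. Let $R$ be an upper bound for $\|u(t)\|$ and $\|v^\sharp(t)\|$ on $[0,T)$, and define
\begin{equation}\label{eq:tauW}
 \tau=\min\Bigl\{T,\frac1{\nu\kappa^2}\Bigr\},\qquad
 W=\nu\int_0^T\|\nabla u\|^2dt+R\Bigl(\|u_0^\sharp\|+\int_0^T\|f^\sharp\|\,dt\Bigr).
\end{equation}
If $f^\sharp=0$, any bound for $\|u(t)\|$ serves as $R$. If $f=0$, any $R\ge\|u_0\|$ will do, and then $W\le\frac32R^2$.

Choose a smooth function $0\le\chi\le1$, compactly supported in $(\frac9{10},3)$ and equal to $1$ near $[1,2]$. Let $S$ be the Fourier multiplier with symbol $\chi(|k|/\kappa)$.

\begin{theorem}\label{thm:L1}
For every Leray solution, the field $g=Sw$ satisfies
\begin{gather}
 \|g(t)\|_1\le C\kappa\tau R^2,\qquad\|g(t)\|\le2R\qquad(0\le t<T),\label{eq:gsup}\\
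 \nu^2\kappa^3\int_0^T\|g\|_1\,dt+\nu\kappa^2\int_0^T\|g\|^2dt\le CW.\label{eq:gint}
\end{gather}
\end{theorem}

For $|k|=\kappa$ it follows that $|\hat w(k,t)|\le CR^2/(\nu|k|)$ and $\int_0^T|\hat w(k,t)|\,dt\le CW/(\nu^2|k|^3)$. The first of these bounds, and the product of the two, give for $w$ the decay rates of the two Fourier estimates of \cite{BC}. The inequalities \eqref{eq:gsup} are an instance of the familiar fact that $w$ is better behaved than $v$; see for example \cite{CP}. The first half of \eqref{eq:gint} is a version of the estimate of Otto \& Ramos \cite{OR}, for finite times and for $L^2$ data on either domain. The idea of combining narrow frequency bands with a commutator estimate is theirs.

\begin{proof}
A multiplier with symbol $m(k/\kappa)$, where $m\in C_c^\infty(\RR^3)$, acts on either domain by convolution over $\RR^3$ with a kernel $K$ such that
\[
 \int|K|\,dy+\kappa\int|y||K|\,dy\le C_m .
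\]
Here $C_m$ is controlled by the support and finitely many derivatives of $m$. In particular the kernel of $e^{\nu s\Delta}S\PP\nabla\cdot$ has $L^1$ norm at most $C\kappa e^{-\nu\kappa^2s/2}$. Therefore
\begin{equation}\label{eq:kernel}
 \|g(t)\|_1\le C\kappa\int_0^te^{-\nu\kappa^2(t-s)/2}\|u\otimes u(s)\|_1\,ds\le C\kappa\tau R^2 .
\end{equation}
Since $g=Su-Sv^\sharp$, we also have $\|g\|\le2R$ and $\kappa\|g\|\le C\|\nabla u\|+\kappa\|v^\sharp\|$. The formula for $v$ gives
\begin{equation}\label{eq:vsharp}
 \nu\kappa^2\int_0^T\|v^\sharp\|^2dt\le\nu\kappa^2R\int_0^T\|v^\sharp\|\,dt\le CW.
\end{equation}
This proves everything but the bound on $\int\|g\|_1dt$.

For that bound, use a partition of unity to write $S$ as a finite sum of multipliers $Q$ of the above type. The symbol of each $Q$ is supported in the support of the symbol of $S$, and in a ball $|k-k_0|\le\ell\kappa$ with $\frac9{10}\kappa\le|k_0|\le3\kappa$. The small absolute constant $\ell$ will be fixed in a moment. It suffices to estimate each of the complex fields $z=Qw$.

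Let $\psi\in C_c^\infty$ equal $1$ on the unit ball. On $z$, the operator $\Delta+|k_0|^2$ agrees with the multiplier with symbol
\[
 -\bigl(2k_0\cdot(k-k_0)+|k-k_0|^2\bigr)\,\psi\Bigl(\frac{k-k_0}{\ell\kappa}\Bigr),
\]
whose kernel has $L^1$ norm at most $C(\ell+\ell^2)\kappa^2$. We fix $\ell$ so that
\begin{equation}\label{eq:narrow}
 \|(\Delta+|k_0|^2)z\|_1\le\tfrac12|k_0|^2\|z\|_1 .
\end{equation}

For almost every $t$ we have $u\in H^1$, and $N[u]=u\cdot\nabla u+\nabla p$ with $-\Delta p=\sum\partial_iu_j\partial_ju_i$. Hence
\[
 \partial_tz+u\cdot\nabla z-\nu\Delta z=-F,\qquad
 F=\bigl(Q(u\cdot\nabla u)-u\cdot\nabla Qu\bigr)+Q\nabla p+u\cdot\nabla Qv^\sharp .
\]
If $K$ is the kernel of $Q$, the first term of $F$ equals
\[
 \int K(y)\,\bigl(u(x-y)-u(x)\bigr)\cdot\nabla u(x-y)\,dy .
\]
Its $L^1$ norm is at most $C\kappa^{-1}\|\nabla u\|^2$, because $\|u(\cdot-y)-u\|\le|y|\|\nabla u\|$. The second term has the same bound, because the kernel of $Q\nabla(-\Delta)^{-1}$ has $L^1$ norm at most $C/\kappa$. The third has $L^1$ norm at most $C\kappa R\|v^\sharp\|$. With \eqref{eq:vsharp} this yields $\int_0^T\|F\|_1dt\le CW/(\nu\kappa)$.

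As in \eqref{eq:kernel}, the fields $z$, $\Delta z$ and $QN[u]$ are bounded in $L^1$. So $z$ is a Lipschitz curve in $L^1$, and $\frac d{dt}\|z\|_1=\re\int\bar\sigma\cdot\partial_tz\,dx$ for almost every $t$, where $\sigma=z/|z|$ if $z\ne0$ and $\sigma=0$ otherwise. The transport term contributes $\int u\cdot\nabla|z|\,dx$, which vanishes since $|z|\in H^1$ and $\nabla\cdot u=0$. Using \eqref{eq:narrow} for the viscous term, we obtain
\[
 \frac d{dt}\|z\|_1+\tfrac12\nu|k_0|^2\|z\|_1\le\|F\|_1 .
\]
Integration from $z(0)=0$ finishes the proof.
\end{proof}

\subsection{Estimates from below}

We next construct fields with a small Fourier transform whose self-interaction is as large as \eqref{eq:Nlip} allows, throughout a prescribed box of wavevectors
\begin{equation}\label{eq:box}
 \Lambda=\{k:\ |k_1-\kappa|\le b_1,\ |k_2|\le b_2,\ |k_3|\le b_3\},\qquad\beta=b_1b_2b_3 .
\end{equation}

\begin{lemma}\label{lem:U}
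There is an absolute constant $0<\gamma\le1/100$ with the following property. Let $R,\kappa>0$ and $0<b_i\le\gamma\kappa/8$, with $\kappa$ and the $b_i$ integers if $D=\TT^3$. Then there is a real divergence free field $U$, a Schwartz function or a trigonometric polynomial, such that
\begin{gather}
 \|U\|=R,\qquad|\hat U|\le CR\kappa^{-3/2},\qquad
 \operatorname{supp}\hat U\subset\{\tfrac12\kappa\le|k|\le\tfrac45\kappa\},\label{eq:U1}\\
 \kappa\|U\|_\infty+\|\nabla U\|_\infty\le C\kappa R\beta^{1/2},\label{eq:U2}\\
 \im\bigl(e_3\cdot\hat N[e^{s\Delta}U](k)\bigr)\ge c\kappa R^2
 \qquad(k\in\Lambda,\ 0\le s\le\kappa^{-2}).\label{eq:U3}
\end{gather}
\end{lemma}

\begin{proof}
We use the Rudin--Shapiro signs \cite{R}: if $n$ is a power of two, there are $\sigma^n_0,\dots,\sigma^n_{n-1}\in\{\pm1\}$ such that $|\sum_j\sigma_j^ne^{ij\theta}|\le\sqrt{2n}$ for all real $\theta$. Choose powers of two $n_i\ge1$ with $\gamma\kappa/2<8b_in_i\le\gamma\kappa$, and put $n=n_1n_2n_3$. Once $\gamma$ is fixed, $n\beta$ is comparable to $\kappa^3$. Let $0\le\phi\le1$ be smooth, compactly supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Define
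\[
 \alpha(\xi)=\prod_{i=1}^3\ \sum_{j=0}^{n_i-1}\sigma^{n_i}_j\,\phi\Bigl(\frac{\xi_i}{b_i}-8j\Bigr).
\]
This is a signed sum of $n$ disjoint bumps in the cube $[-\gamma\kappa,\gamma\kappa]^3$. We have $|\alpha|\le1$, and $\int\alpha^2d\xi$ is comparable to $\kappa^3$. The inverse Fourier transform $\check\alpha$ is that of one bump multiplied by three Rudin--Shapiro polynomials, so that
\begin{equation}\label{eq:alphasup}
 \|\check\alpha\|_\infty\le C\beta n^{1/2}\le C\beta^{1/2}\kappa^{3/2}.
\end{equation}
Suppose that $|\zeta_i|\le b_i$ for each $i$. A bump translated by $\zeta$ meets no other bump. Moreover the bump and its translate both equal $1$ on the box with half-sides $b_i$ about its center. Hence
\begin{equation}\label{eq:auto}
 \alpha(\xi)\alpha(\xi-\zeta)\ge0,\qquad\int\alpha(\xi)\alpha(\xi-\zeta)\,d\xi\ge n\beta\ge c\kappa^3 .
\end{equation}

Let $k^+=\frac\kappa2(1,1,0)$ on $\RR^3$ and $k^+=\lfloor\frac\kappa2\rfloor(1,1,0)$ on $\TT^3$. Put $k^-=\kappa e_1-k^+$ and $d=e_1-e_2$, and set
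\[
 Z(\xi)=\alpha(\xi-k^+)\,\Pi_\xi d+\alpha(k^--\xi)\,\Pi_\xi e_3,\qquad
 \hat U(\xi)=\lambda\bigl(Z(\xi)+Z(-\xi)\bigr),
\]
with $\lambda>0$ chosen so that $\|U\|=R$. Then $U$ is real and divergence free. The four pieces of $\hat U$ lie within $3\gamma\kappa$ of the four points $\frac\kappa2(\pm1,\pm1,0)$; on the torus we use here that $\gamma\kappa\ge8$. The projected vectors in $Z$ have length at least $\frac12$ on the respective supports, so $\lambda$ is comparable to $R\kappa^{-3/2}$. This proves \eqref{eq:U1}. On the annulus in \eqref{eq:U1}, the operators $\PP$ and $\kappa^{-1}\nabla\PP$ are given by kernels of bounded $L^1$ norm. Thus \eqref{eq:U2} follows from \eqref{eq:alphasup}.

Now let $k=\kappa e_1+\zeta\in\Lambda$. Only the interaction of the piece near $k^+$ with the piece near $k^-$ contributes to \eqref{eq:Nhat}. Writing $\eta=k-\xi$, so that $k^--\eta=\xi-k^+-\zeta$, we find
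\[
 e_3\cdot\hat N[e^{s\Delta}U](k)=\frac{i\lambda^2}{(2\pi)^{3/2}}
 \int\alpha(\xi-k^+)\,\alpha(\xi-k^+-\zeta)\,e^{-s(|\xi|^2+|\eta|^2)}\,m(\xi,\eta)\,d\xi,
\]
where
\[
 m(\xi,\eta)=e_3\cdot\Pi_{k}\bigl[(k\cdot\Pi_\xi d)\,\Pi_\eta e_3+(k\cdot\Pi_\eta e_3)\,\Pi_\xi d\bigr],\qquad k=\xi+\eta .
\]
The function $m$ is real and homogeneous of degree one. At $\xi=\frac\kappa2(1,1,0)$, $\eta=\frac\kappa2(1,-1,0)$ it is continuous and equals $\kappa$. We fix $\gamma$ so small that $m\ge\kappa/2$ whenever $\xi$ and $\eta$ are within $3\gamma\kappa$ of these points. The exponential is at least $e^{-2}$, and \eqref{eq:auto} gives \eqref{eq:U3}.
\end{proof}

The following proposition compares a weak solution with its second Picard iterate, as is done in proofs of norm inflation \cite{BP}. It allows for perturbations $U^\pm$ of the data, which will be needed in order to superpose different scales.

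\begin{proposition}\label{prop:lower}
Let $f=0$, let $0<\tau\le1/(\nu\kappa^2)$, and let $U$ be as in Lemma~\ref{lem:U}. Suppose that $u_0=U^-+U+U^+$, where $U^\pm\in L^2$ are real and divergence free, $\hat U^-$ is supported in $|k|\le\kappa/10$, and both $\|u_0\|$ and $\|U^-+U\|$ are at most $R_*$. Then every Leray solution satisfies, for $k\in\Lambda$ and $0\le t\le\tau$,
\begin{equation}\label{eq:lower}
 |\hat w(k,t)|\ge\kappa t\Bigl(c_1R^2-C_1R_*\|U^+\|-C_1R_*^2\,\tau\|\nabla(U^-+U)\|_\infty\Bigr),
\end{equation}
with absolute constants $c_1,C_1>0$.
\end{proposition}

\begin{proof}
The field $V=e^{\nu t\Delta}(U^-+U)$ has compactly supported Fourier transform, so it may be used as a test function in \eqref{eq:NS}. Combine the resulting identity with \eqref{eq:energy}, with the energy identity for $V$, and with $\int(u\cdot\nabla V)\cdot V\,dx=0$. This gives
\[
 \tfrac12\|u(t)-V(t)\|^2+\nu\int_0^t\|\nabla(u-V)\|^2ds\le\tfrac12\|U^+\|^2-\int_0^t\!\!\int_D(u\cdot\nabla V)\cdot(u-V)\,dx\,ds .
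\]
We have $\|u\|\le R_*$ and $\|\nabla V(t)\|_\infty\le\|\nabla V(0)\|_\infty$. Taking the supremum over $t\le\tau$ and solving the quadratic inequality, we get
\[
 \sup_{t\le\tau}\|u-V\|\le\|U^+\|+2R_*\tau\|\nabla V(0)\|_\infty .
\]
Since $|k|>\frac9{10}\kappa$ on $\Lambda$, the products which contain $U^-$ do not contribute there, and $\hat N[V(s)](k)=\hat N[e^{\nu s\Delta}U](k)$. In \eqref{eq:duhamel} the exponential lies between $e^{-4}$ and $1$. Replace $\hat N[u]$ by $\hat N[V]$ in that formula, and use \eqref{eq:U3} for the main term and \eqref{eq:Nlip} for the error.
\end{proof}

A first consequence is that the invariance criterion of \cite{BC} is necessary, up to a constant. In their notation, let $A_{R_1}$ be the set of fields with $|k||\hat u(k)|\le R_1$, and let $B_R$ be the closed ball of radius $R$ in $L^2$.

\begin{corollary}\label{cor:inv}
If $f=0$ and $0<\nu R_1<c_1R^2$, there is a smooth datum in $A_{R_1}\cap B_R$ all of whose Leray solutions leave $A_{R_1}$.
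\end{corollary}

\begin{proof}
Take $u_0=U$, with $b_i=1$, $\tau=1/(\nu\kappa^2)$ and $\kappa$ a large integer. Then $|k||\hat u_0|\le CR\kappa^{-1/2}\le R_1$. Also $\tau\|\nabla U\|_\infty\le CR/(\nu\kappa)$ tends to zero, so \eqref{eq:lower} gives $\kappa|\hat u(\kappa e_1,\tau)|\ge(c_1-o(1))R^2/\nu>R_1$.
\end{proof}

\section{Estimates of energy spectra}\label{sec:3}

We treat spheres and shells together. For a field $z$, set
\[
 E_a[z](\kappa)=\frac1a\int_{\kappa\le|k|<\kappa+a}|\hat z(k)|^2dk,\qquad
 E_0[z](\kappa)=\int_{|k|=\kappa}|\hat z(k)|^2dS(k).
\]
Throughout, $0\le a\le\kappa$ if $D=\RR^3$, and $1\le a\le\kappa$ if $D=\TT^3$. The spectrum $E(\kappa,t)$ of the introduction is $E_0[u]$ on $\RR^3$, and $E_a[u]$ with a fixed $a$ on $\TT^3$. When $a=0$ we fix a representative of $\hat u_0$ and define $\hat u$ by \eqref{eq:duhamel}. Since $E_a^{1/2}$ is a seminorm, whenever $f^\sharp=0$ we have
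\begin{equation}\label{eq:triangle}
 \bigl|E_a[u](\kappa,t)^{1/2}-E_a[w](\kappa,t)^{1/2}\bigr|\le e^{-\nu\kappa^2t}E_a[u_0](\kappa)^{1/2}.
\end{equation}
The problem is therefore to estimate $E_a[w]$.

\subsection{The spectrum of an integrable field}

\begin{lemma}\label{lem:shell}
For $g\in L^1(D)\cap L^2(D)$,
\begin{equation}\label{eq:shell}
 E_a[g](\kappa)\le C\min\bigl\{\kappa^2\|g\|_1^2,\ \kappa^{1/2}\|g\|_1\|g\|,\ a^{-1}\|g\|^2\bigr\}.
\end{equation}
On $\RR^3$ the function $E_0[g]$ is of class $C^1$, with $|\partial_\kappa E_0[g]|\le\pi^{-2}\kappa\|g\|_1^2$.
\end{lemma}

The middle bound in \eqref{eq:shell} is a consequence of the endpoint Stein--Tomas restriction theorem \cite{T,S}. In three dimensions it has a short direct proof.

\begin{proof}
The third bound is immediate from Plancherel's identity. On $\RR^3$, the formula for the Fourier transform of surface measure gives
\[
 G(r):=\frac{E_0[g](r)}r=\frac1{2\pi^2}\iint g(x)\cdot\overline{g(y)}\ \frac{\sin(r|x-y|)}{|x-y|}\,dx\,dy .
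\]
Thus $G$ is $C^1$ and nonnegative, $G(0)=0$, and $|G'|\le L:=\|g\|_1^2/(2\pi^2)$. This proves the first bound for $a=0$, and the bound on the derivative. For $r\ge\kappa$ we have $G(r)\ge G(\kappa)-L(r-\kappa)$, and hence
\[
 \|g\|^2\ge\int_\kappa^{\kappa+G(\kappa)/L}rG(r)\,dr\ge\frac{\kappa G(\kappa)^2}{2L}.
\]
That is, $E_0[g](\kappa)\le\pi^{-1}\kappa^{1/2}\|g\|_1\|g\|$. The case $a>0$ follows by averaging over the radius.

On $\TT^3$, fix a Schwartz function $\varphi\ne0$ on $\RR^3$ with $\hat\varphi$ supported in $|\xi|<\frac12$. Then $\|\varphi g\|_{L^p(\RR^3)}\le C\|g\|_{L^p(\TT^3)}$ for $p=1,2$. The Fourier transform of $\varphi g$ is $(2\pi)^{-3/2}\sum_k\hat g(k)\hat\varphi(\xi-k)$, and the terms have disjoint supports. Therefore
\[
 aE_a[g](\kappa)\le C\int_{\kappa-1/2}^{\kappa+a+1/2}E_0[\varphi g](r)\,dr .
\]
The interval has length at most $2a$ and lies in $(0,3\kappa]$, so the periodic bounds follow from the Euclidean ones.
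\end{proof}

\subsection{Upper bounds on energy spectra}

With $R$, $\tau$ and $W$ as in \eqref{eq:tauW}, define
\begin{equation}\label{eq:M}
 \rho=R\kappa^{5/2}\tau,\qquad M=\frac{R^2}\kappa\min\Bigl\{\rho^2,\ \rho,\ \frac\kappa a\Bigr\},
\end{equation}
where $\kappa/a=\infty$ if $a=0$. The number $\rho$ is dimensionless. When $T\ge1/(\nu\kappa^2)$ it is the Reynolds number $R\kappa^{1/2}/\nu$, and then
\begin{equation}\label{eq:Mlong}
 M=R^2\min\Bigl\{\frac{R^2}{\nu^2},\ \frac{R}{\nu\kappa^{1/2}},\ \frac1a\Bigr\}.
\end{equation}
For shorter times $M$ does not depend on the viscosity.

\begin{theorem}\label{thm:upper}
Let $f=0$ and $\|u_0\|\le R$. Every Leray solution satisfies
\begin{equation}\label{eq:upper}
 \sup_{t<T}E_a[w](\kappa,t)\le CM,\qquad\int_0^TE_a[w](\kappa,t)\,dt\le C\tau M .
\end{equation}
For a fixed solution, fixed $a$ and $T=\infty$, the two left hand sides are respectively $o(\kappa^{-1/2})$ and $o(\kappa^{-5/2})$ as $\kappa\to\infty$. On $\RR^3$ the function $E_0[w](\cdot,t)$ is $C^1$ on $(0,\infty)$, and $\kappa|\partial_\kappa E_0[w]|\le CR^4/\nu^2$.
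\end{theorem}

\begin{theorem}\label{thm:forced}
For any force and any Leray solution, $\sup_{t<T}E_a[w](\kappa,t)\le CM$, and
\begin{align}
 \int_0^TE_a[w](\kappa,t)\,dt&\le\frac{CW}{\nu\kappa^2}
   \min\Bigl\{\frac{R^2}{\nu^2},\frac R{\nu\kappa^{1/2}},\frac1a\Bigr\},\label{eq:forced1}\\
 \int_0^TE_a[w](\kappa,t)^q\,dt&\le CW\nu^{2q-3}\kappa^{-1-2q},\qquad\tfrac12\le q\le\tfrac23 .\label{eq:forced2}
\end{align}
\end{theorem}

Theorem~\ref{thm:upper} and \eqref{eq:triangle} give \eqref{eq:intro1} and \eqref{eq:intro2}. The last assertion of that theorem says that, for the nonlinear part, the uniform bound in \eqref{eq:BC} holds with one more derivative.

The bounds of Theorem~\ref{thm:forced} are linear in $W$, and so they pass to long time averages. Write $\langle F\rangle=\limsup_{T\to\infty}T^{-1}\int_0^TF\,dt$. Suppose that $f^\sharp=0$, $\sup_t\|u\|\le R$, $\langle\nu\|\nabla u\|^2\rangle\le\varepsilon_1$ and $E_a[u_0](\kappa)<\infty$. Then $\limsup W/T\le\varepsilon_1$, and by \eqref{eq:triangle}
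\begin{equation}\label{eq:avg}
 \langle E_a[u]\rangle\le\frac{C\varepsilon_1}{\nu\kappa^2}
   \min\Bigl\{\frac{R^2}{\nu^2},\frac R{\nu\kappa^{1/2}},\frac1a\Bigr\},\qquad
 \langle E_a[u]^q\rangle\le C\varepsilon_1\nu^{2q-3}\kappa^{-1-2q}
\end{equation}
for $\frac12\le q\le\frac23$. This contains \eqref{eq:intro3}.

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:forced}]
The field $g=Sw$ has the same Fourier transform as $w$ near $\kappa\le|k|\le2\kappa$. Inserting \eqref{eq:gsup} in Lemma~\ref{lem:shell} gives
\[
 E_a[w]\le C\min\{\kappa^4\tau^2R^4,\ \kappa^{3/2}\tau R^3,\ R^2/a\}=CM,
\]
as well as the statement about $\partial_\kappa E_0[w]$. If we apply \eqref{eq:gsup} to just one factor in each of the first two bounds of \eqref{eq:shell}, we get instead
\[
 E_a[w]\le C\min\Bigl\{\frac{\kappa R^2}\nu\|g\|_1,\ \kappa^{1/2}R\|g\|_1,\ \frac{\|g\|^2}a\Bigr\}.
\]
Together with \eqref{eq:gint} this is \eqref{eq:forced1}. The case $q=\frac12$ of \eqref{eq:forced2} follows from $E_a[w]^{1/2}\le C\kappa\|g\|_1$. For $q=\frac23$, H\"older's inequality gives
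\[
 \int_0^TE_a[w]^{2/3}dt\le C\kappa^{1/3}\Bigl(\int_0^T\|g\|_1dt\Bigr)^{2/3}\Bigl(\int_0^T\|g\|^2dt\Bigr)^{1/3}
 \le CW\nu^{-5/3}\kappa^{-7/3}.
\]
The intermediate values of $q$ follow by interpolation. When $f=0$, the second bound in \eqref{eq:upper} follows from the first if $\tau=T$. Otherwise it follows from \eqref{eq:forced1}, \eqref{eq:Mlong} and $W\le\frac32R^2$.

Finally, fix an unforced solution, and let $u'$ and $u''$ be its parts with $|k|\le\kappa/4$ and $|k|>\kappa/4$. As $S(u'\otimes u')=0$, we may replace $\|u\otimes u\|_1$ by $2R\|u''\|$ in \eqref{eq:kernel}. Since $\nabla u\in L^2_tL^2_x$, dominated convergence shows that $\|u''\|_{L^2_tL^2_x}=o(\kappa^{-1})$. Young's inequality in time then gives
\[
 \|g\|_{L^\infty_tL^1_x}=o(\kappa^{-1}),\qquad\|g\|_{L^2_tL^1_x}=o(\kappa^{-2}).
\]
We also have $\|g\|_{L^\infty_tL^2_x}\le2R$ and $\|g\|_{L^2_tL^2_x}=O(\kappa^{-1})$. The middle bound of \eqref{eq:shell} now yields the two rates.
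\end{proof}

\subsection{Optimality of the bounds}

We give three results. They concern the supremum over all data, a single datum, and time-periodic forced flows. In the first and the third, when $D=\TT^3$, we assume that
\begin{equation}\label{eq:torus}
 \kappa\text{ is an integer},\qquad\kappa\ge\kappa_0,\qquad R\kappa\tau\le\delta_0,
\end{equation}
for suitable absolute constants $\kappa_0,\delta_0>0$. The last condition holds as soon as $\kappa\ge R/(\delta_0\nu)$. On $\RR^3$ there is no such restriction.

\begin{theorem}\label{thm:sharp}
Let $f=0$, and let $\nu$, $R$, $T$, $\kappa$ and $a$ be given. There is a datum $u_0$, a Schwartz function or a trigonometric polynomial with the properties \eqref{eq:U1}, such that every Leray solution satisfies
\[
 E_a[u](\kappa,t)=E_a[w](\kappa,t)\ge cM\qquad\text{for }\ \tau/2\le t\le\tau .
\]
Thus both bounds in \eqref{eq:upper} are attained up to an absolute constant.
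\end{theorem}

\begin{theorem}\label{thm:single}
Let $f=0$. Fix $\nu,R,R_1>0$, the thickness $a$, and a positive function $\omega(\kappa)$ which tends to zero at infinity. There are a datum $u_0\in A_{R_1}\cap B_R$ with $|\hat u_0(k)|\le CR|k|^{-3/2}$, and wavenumbers $\kappa_m\to\infty$ with $E_a[u_0](\kappa_m)=0$, such that every Leray solution satisfies
\[
 \sup_{t>0}E_a[u](\kappa_m,t)\ge\omega(\kappa_m)\kappa_m^{-1/2},\qquad
 \int_0^\infty E_a[u](\kappa_m,t)\,dt\ge\omega(\kappa_m)\kappa_m^{-5/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:periodic}
Let $\nu$, $R$, $\kappa$ and $a$ be given, let $\tau=1/(\nu\kappa^2)$, and let $0<\varepsilon_1\le\nu\kappa^2R^2$. There are a time-periodic force $f\in L^\infty_tL^2_x$ with $f^\sharp=0$, and a bounded time-periodic Leray solution with
\[
 \sup_t\|u\|\le R,\qquad\langle\nu\|\nabla u\|^2\rangle\le\varepsilon_1,
\]
such that $E_a[u](\kappa,t)\ge cM$ during a fraction at least $c\,\varepsilon_1/(\nu\kappa^2R^2)$ of each period.
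\end{theorem}

The data of Theorems~\ref{thm:sharp} and~\ref{thm:single} have $E_a[u_0](r)\le CR^2/r$ at every radius $r$. The much higher peaks of the spectrum are therefore produced by the flow. By \eqref{eq:Mlong}, the solutions of Theorem~\ref{thm:periodic} attain the first bound in \eqref{eq:avg}. With the choice $R^2=\nu^2/\kappa$, for which $M=\nu^2/\kappa^2$, they attain the second bound for every $q\in[\frac12,\frac23]$ whenever $\kappa\ge\varepsilon_1/\nu^3$.

On the torus, \eqref{eq:upper} is also sharp for integer $\kappa$ in the range $R\kappa\tau>\delta_0$ left out by \eqref{eq:torus}, for a simpler reason. Take the exact solution
\[
 u=Ae_1+Ae^{-\nu\kappa^2t}\cos\bigl(\kappa(x_1-At)\bigr)e_2
\]
with $\|u_0\|=R$. For it, $E_a[w]$ is a constant multiple of $a^{-1}R^2e^{-2\nu\kappa^2t}|e^{i\kappa At}-1|^2$, whose mean over $[0,\tau]$ is at least $cR^2/a\ge cM$.

The proofs use Lemma~\ref{lem:U} with $\Lambda$ a thin plate tangent to the sphere $|k|=\kappa$. This is the shape of Knapp's example \cite{S}. Its dimensions are chosen in the next lemma.

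\begin{lemma}\label{lem:plate}
Let $0<\delta\le\gamma^2/64$. If $D=\TT^3$, suppose that $\kappa$ is an integer, $\delta^2\kappa^3\ge1$ and $R\kappa\tau\le\delta$. Then there are $b_1,b_2,b_3$, allowed in Lemma~\ref{lem:U}, with two properties. First, the field $U$ satisfies
\begin{equation}\label{eq:small}
 \kappa\tau\|U\|_\infty+\tau\|\nabla U\|_\infty\le C\delta .
\end{equation}
Second, if $\mu>0$ and $|\hat z|\ge\mu\kappa\tau R^2$ on $\Lambda$, then $E_a[z](\kappa)\ge c\mu^2\delta^2M$.
\end{lemma}

\begin{proof}
Put $h=\delta\kappa\min\{1,1/\rho\}$. On the torus the hypotheses say that $\kappa h^2\ge1$. We take $b_3=b_2$ and
\[
 (b_1,b_2)=\begin{cases}
 (h,\ \sqrt{\kappa h})&\text{on }\RR^3,\\
 (\lfloor h\rfloor,\ \lfloor\sqrt{\kappa h}\rfloor)&\text{on }\TT^3,\text{ if }h\ge1,\\
 (1,\ \lfloor h\sqrt\kappa\rfloor)&\text{on }\TT^3,\text{ if }h<1 .
 \end{cases}
\]
In each case $0<b_i\le\sqrt{\kappa h}\le\gamma\kappa/8$ and $\beta\le\kappa h^2$. Hence $\kappa\tau R\beta^{1/2}\le\rho h/\kappa\le\delta$, and \eqref{eq:U2} gives \eqref{eq:small}.

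Let $\Sigma$ be the value of $E_a(\kappa)$ for a function whose Fourier transform is the indicator of $\Lambda$. We claim that
\begin{equation}\label{eq:Sigma}
 \Sigma\ge c\,\kappa h\min\{1,h/a\}.
\end{equation}
Write $k=(k_1,k')$, and let $|k'|\le\sqrt{\kappa h}$. Then $\sqrt{\kappa^2-|k'|^2}\ge\kappa-h$. So $\Lambda$ contains a cap of the sphere $|k|=\kappa$ of area at least $\pi\kappa h$ when $D=\RR^3$, which settles the case $a=0$. For $a>0$ put $a'=\min\{a,h\}$. The numbers $k_1>0$ with $\kappa\le|k|<\kappa+a'$ form a half-open interval of length at least $a'$, contained in $[\kappa-h,\kappa+h]$. On $\RR^3$, integration over $k'$ gives \eqref{eq:Sigma}. On $\TT^3$ with $h\ge1$, the interval contains at least $a'/2$ integers, and there are at least $c\kappa h$ choices of $k'$. On $\TT^3$ with $h<1$, the lattice points $(\kappa,k')$ with $|k'|\le h\sqrt\kappa$ belong to $\Lambda$ and satisfy $\kappa\le|k|<\kappa+\frac12$. There are at least $c\kappa h^2$ of them. This proves the claim.

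It follows that
\[
 E_a[z](\kappa)\ge\mu^2\kappa^2\tau^2R^4\,\Sigma\ge c\mu^2\frac{R^2}\kappa\cdot\rho^2\,\frac h\kappa\min\Bigl\{1,\frac ha\Bigr\}.
\]
The factor after the dot is at least $\delta^2\rho^2$ if $\rho\le1$, and at least $\delta^2\min\{\rho,\kappa/a\}$ if $\rho\ge1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sharp} and \ref{thm:single}]
For Theorem~\ref{thm:sharp} take $u_0=U$ from Lemma~\ref{lem:plate}, with $\delta$ a small absolute constant. Apply Proposition~\ref{prop:lower} with $U^\pm=0$ and $R_*=R$. By \eqref{eq:small}, $|\hat w|\ge\frac14c_1\kappa\tau R^2$ on $\Lambda$ for $\tau/2\le t\le\tau$. Lemma~\ref{lem:plate} gives $E_a[w]\ge cM$, and $\hat v$ vanishes on the shell.

For Theorem~\ref{thm:single}, let $0<\vartheta\le\gamma^2/64$ be a small absolute constant, and define
\[
 r_1=R/2,\qquad r_{m+1}=\vartheta r_m^2/R,\qquad\delta_m=\vartheta r_m^2/R^2 .
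\]
Then $\sum r_m\le R$ and $R\sum_{j>m}r_j\le2\vartheta r_m^2$. We choose integers $\kappa_m\ge a$ inductively, with $\kappa_m\ge10\kappa_{m-1}$. Put $\tau_m=1/(\nu\kappa_m^2)$, and let $U_m$ and $\Lambda_m$ be given by Lemma~\ref{lem:plate} with $(\kappa_m,\tau_m,r_m,\delta_m)$ in place of $(\kappa,\tau,R,\delta)$. We take $\kappa_m$ so large that the lemma applies and
\[
 1\le\frac{r_m\kappa_m^{1/2}}\nu\le\frac{\kappa_m}a,\qquad
 \tau_m\sum_{j<m}\|\nabla U_j\|_\infty\le\delta_m,\qquad
 |k||\hat U_m(k)|\le R_1 .
\]
The last condition can be met because of \eqref{eq:U1}. Let $u_0=\sum U_m$. The supports of the $\hat U_j$ are disjoint, and they avoid all the shells $\kappa_m\le|k|\le2\kappa_m$. So $u_0$ has the stated properties.

Apply Proposition~\ref{prop:lower} with $U=U_m$, $U^-=\sum_{j<m}U_j$, $U^+=\sum_{j>m}U_j$ and $R_*=R$. Both error terms in \eqref{eq:lower} are at most $C\vartheta r_m^2$. For small $\vartheta$ we obtain $|\hat w|\ge\frac14c_1\kappa_m\tau_mr_m^2$ on $\Lambda_m$ for $\tau_m/2\le t\le\tau_m$. On this time interval, of length $1/(2\nu\kappa_m^2)$, we thus have
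\[
 E_a[u](\kappa_m,t)\ge c\,\delta_m^2r_m^3\,\nu^{-1}\kappa_m^{-1/2}.
\]
The numbers $\delta_m$ and $r_m$ were fixed before $\kappa_m$. Both conclusions therefore follow if, in the induction, we also take $\kappa_m$ so large that $\omega(\kappa_m)\le c\,\delta_m^2r_m^3\min\{\nu^{-1},\frac12\nu^{-2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Take $U$ from Lemma~\ref{lem:plate}, with $R/2$ in place of $R$ and with $\delta$ a small absolute constant. Halving $R$ changes $M$ by a bounded factor. Given a period $\Theta\ge3\tau$, let $\theta(t)\in[0,1]$ be smooth and $\Theta$-periodic, with $\theta=1$ on $[0,\tau]$ and $\int_0^\Theta\theta^2dt\le2\tau$. Let $H$ be a multiplier whose symbol is a fixed smooth function of $|k|/\kappa$ with values in $[0,1]$, equal to $0$ for $|k|\le\frac45\kappa$ and to $1$ for $|k|\ge\frac9{10}\kappa$. Define
\[
 \mathcal LG(t)=-\int_0^\infty e^{\nu s\Delta}H\PP\nabla\cdot G(t-s)\,ds .
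\]
This is a convolution in space and time. Splitting $H$ into dyadic pieces, and arguing for each of them as for \eqref{eq:kernel}, we see that its kernel has $L^1$ norm at most $C\sum_{j\ge0}(\nu2^j\kappa)^{-1}\le C\kappa\tau$.

Let $X$ stand for any of the three spaces $L^\infty_{t,x}$, $L^\infty_tL^2_x$ and $L^2_{t,x}$ of $\Theta$-periodic fields, with norms taken over one period. Consider the set of real fields such that $\|u\|_X\le2\|\theta U\|_X$ for all three $X$. It is closed in $L^\infty_{t,x}$. On this set \eqref{eq:small} gives
\begin{equation}\label{eq:contract}
 \|\mathcal L(u\otimes u)\|_X\le C\kappa\tau\|u\|_{L^\infty_{t,x}}\|u\|_X\le C\delta\|\theta U\|_X ,
\end{equation}
and likewise $u\mapsto\mathcal L(u\otimes u)$ has Lipschitz constant $C\delta$ in $L^\infty_{t,x}$. For small $\delta$, the contraction principle provides an element of the set with
\[
 u=\theta U+z,\qquad z=\mathcal L(u\otimes u).
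\]
Since $\partial_tz-\nu\Delta z=-HN[u]$, the field $u$ solves \eqref{eq:NS} with the force
\[
 f=\theta'U-\nu\theta\Delta U+(1-H)N[u].
\]
This force is divergence free and bounded in $L^2$, and $f^\sharp=0$.

Plancherel's identity in $(x,t)$ gives $\nu\|\nabla z\|_{L^2_{t,x}}\le\|u\otimes u\|_{L^2_{t,x}}\le C\nu\kappa\tau^{1/2}R$. Also $\|\theta\nabla U\|_{L^2_{t,x}}\le C\kappa\tau^{1/2}R$. Therefore
\[
 \nu\int_0^\Theta\|\nabla u\|^2dt\le C_2R^2
\]
with an absolute constant $C_2\ge3$. Since $u\in L^2_tH^1_x$ and $\partial_tu\in L^2_tH^{-1}_x$ over a period, $u$ is continuous in $L^2$ and satisfies the energy equality. We choose $\Theta=C_2R^2/\varepsilon_1$, which is at least $3\tau$. Then $\langle\nu\|\nabla u\|^2\rangle\le\varepsilon_1$ and $\sup_t\|u\|\le R$.

For $k\in\Lambda$ we have
\[
 \hat u(k,t)=-\int_0^\infty e^{-\nu|k|^2s}\hat N[u(t-s)](k)\,ds .
\]
By \eqref{eq:Nlip} and \eqref{eq:contract}, replacing $\hat N[u]$ by $\theta^2\hat N[U]$ causes an error of at most $C\delta\kappa\tau R^2$. For $\tau/2\le t\le\tau$ the main term has modulus at least $c\kappa\tau R^2$, by \eqref{eq:U3} with $s=0$. If $\delta$ is small, Lemma~\ref{lem:plate} gives $E_a[u](\kappa,t)\ge cM$ at these times. They make up the fraction $\tau/(2\Theta)=\varepsilon_1/(2C_2\nu\kappa^2R^2)$ of the period.
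\end{proof}

\subsection{A consequence for the inertial range}

Let $E_K(\kappa)=C_0\varepsilon^{2/3}\kappa^{-5/3}$. By comparing $E_K$ with \eqref{eq:BC} at one wavenumber, Biryuk and Craig showed that Kolmogorov behavior on $[0,T]$ requires, up to a constant, $\kappa\le(4\pi R_2^2/(\nu TC_0\varepsilon^{2/3}))^3$. With $R$, $T$ and $\varepsilon$ fixed, this bound is at least of order $\nu^{-9}$. Our estimates reduce it to order $\nu^{-15/11}$, for arbitrary $L^2$ data.

\begin{proposition}\label{prop:range}
Let $f=0$ and $\|u_0\|\le R$. Suppose that at one wavenumber $\kappa$ a Leray solution satisfies $\frac12E_K(\kappa)\le E_a[u](\kappa,t)\le2E_K(\kappa)$ for $0\le t\le T$. Then
\[
 \kappa\le\max\Bigl\{\frac2{\sqrt{\nu T}},\
 C\Bigl(\frac{R^2}T\Bigr)^{9/11}\bigl(C_0\varepsilon^{2/3}\bigr)^{-6/11}\nu^{-15/11}\Bigr\}.
\]
\end{proposition}

\begin{proof}
We may assume that $\nu\kappa^2T\ge4$. For $T/2\le t\le T$, \eqref{eq:triangle} gives $E_a[w]\ge(2^{-1/2}-2^{1/2}e^{-2})^2E_K\ge\frac14E_K$. Now \eqref{eq:forced2} with $q=\frac23$ shows that
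\[
 T\,(C_0\varepsilon^{2/3})^{2/3}\kappa^{-10/9}\le CR^2\nu^{-5/3}\kappa^{-7/3},
\]
and we solve for $\kappa$.
\end{proof}

This proposition is of use for single wavenumbers and narrow ranges, and we do not claim that its exponent is optimal. If the lower bound on $E_a[u]$ holds over a whole octave $[\kappa/2,\kappa]$, the energy inequality alone gives $\nu TC_0\varepsilon^{2/3}\kappa^{4/3}\le CR^2$. This is the Kolmogorov scaling $\nu^{-3/4}$; compare \cite{V}.

\section{Conclusions}

Theorems~\ref{thm:upper} and~\ref{thm:sharp} determine how much energy the Navier--Stokes nonlinearity can place on a given sphere or shell. Over all unforced Leray solutions on $\RR^3$ with $\|u_0\|\le R$, the largest values of $\sup_{t<T}E_a[w]$ and of $\tau^{-1}\int_0^TE_a[w]\,dt$ are both comparable to
\[
 \frac{R^2}\kappa\min\Bigl\{\rho^2,\ \rho,\ \frac\kappa a\Bigr\}.
\]
The same is true on $\TT^3$ at integer wavenumbers $\kappa\ge\kappa_0$. The first entry of the minimum corresponds to the bounds of Biryuk and Craig, which are therefore of the right order exactly when $\rho$ is bounded. The third entry is the bound given by the energy inequality. The middle entry comes from the curvature of the sphere, and it is the smallest of the three as $\kappa\to\infty$ with the other parameters fixed. It gives the exponent $5/2$ for time averages.

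This exponent is optimal for data of finite energy, and also within the class $A_{R_1}\cap B_R$ of \cite{BC}, by Theorem~\ref{thm:single}. For long time averages it is optimal among bounds in terms of energy and dissipation, by Theorem~\ref{thm:periodic}. In these examples the data or the force have energy at wavenumbers comparable to $\kappa$. We have not decided whether $5/2$ can be improved for one fixed smooth datum and force, at fixed viscosity. If a solution remains bounded in every Sobolev space on $[0,T]$, then $E_a[w]$ decays there faster than any power of $\kappa$. Any lower bound by a power in that setting would thus require a singular solution.

\end{document}
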